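\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\CC{\mathcal C}
\newcommand\whCC{\widehat{\mathcal C}}
\newcommand\Ga{\mathcal G}
\newcommand\BB{\mathcal B}
\newcommand\EE{\mathcal E}
\newcommand\M{\mathcal M}
\newcommand\RR{\mathcal R}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\Zr{{\mathcal Z}_r}
\newcommand\Prob{\mathsf{Pr}}
\newcommand\Ex{\mathsf{E}}
\newcommand\id{\text{\sl id}}
\newcommand\bd{\partial}
\newcommand\wh{\widehat}
\newcommand\ep{\varepsilon}
\newcommand\one{\mathbf 1}
\newcommand\supp{\operatorname{\sf supp}}
\newcommand\di{\operatorname{\sf dist}}
\newcommand\osc{\operatorname{\sf osc}}
\numberwithin{equation}{section}
\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}
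\newtheorem{cor}[equation]{Corollary.}

\begin{document}
\title[The Dirichlet problem for lamplighter groups]{The Dirichlet problem at infinity\\ for lamplighter random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ga$ be an infinite, finitely generated group and $\Gamma=\Zr\wr\Ga$ the lamplighter group over $\Ga$. If $\Ga$ is not virtually $\Z$, $\Z^2$ or $\Z^3$, we construct a single compactification of $\Gamma$ which realizes the Poisson boundary of every symmetric, finitely supported random walk, and in which the Dirichlet problem is solvable on the entire boundary. In the three remaining cases the Dirichlet problem is solvable in no compactification with more than one boundary point, although the Poisson boundary over $\Z^3$ is non-trivial. In particular, amenable groups can have a solvable Dirichlet problem at infinity. The metabelian group $\Zr\wr\Z^d$ carries a non-constant bounded harmonic function whose gradient vanishes at infinity if and only if $d\ge4$. This answers a question of Gournay.
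\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\Ga$ be an infinite, finitely generated group with identity $o$, for example a free group or $\Z^d$. Place at each element of $\Ga$ a lamp with states in $\Zr=\Z/r\Z$, where $r\ge2$, and call the lamp \emph{lit} when its state is not $0$. A lamplighter walks on a Cayley graph of $\Ga$. In each unit of time he tosses a coin, and then either moves to a random neighbour or gives the lamp at his feet a random new state. If $X_n$ is his position and $Y_n$ the configuration of the lamps, then $Z_n=(Y_n,X_n)$ is a random walk on the \emph{lamplighter group}
\begin{equation}\label{eq:group}
\Gamma=\Zr\wr\Ga=\CC\rtimes\Ga,\qquad (\eta,x)(\eta',x')=(\eta+T_x\eta',xx').
\end{equation}
Here $\CC$ is the group of finitely supported maps $\Ga\to\Zr$, and $T_x\eta(y)=\eta(x^{-1}y)$. We regard $\CC$ as a normal subgroup of $\Gamma$, and write $\whCC$ for the compact space of all configurations. We shall consider every right random walk on $\Gamma$ whose law $\mu$ is \emph{admissible}, that is, symmetric with finite support generating $\Gamma$. A function $h$ is \emph{harmonic} if $h(g)=\sum_s\mu(s)h(gs)$ for all $g\in\Gamma$.

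Let $\wh\Gamma=\Gamma\cup\bd\Gamma$ be a \emph{compactification}, that is, a compact Hausdorff space containing $\Gamma$ as a discrete, open, dense subset. Potential theory asks two things of it. The first is that it realize the \emph{Poisson boundary}: $Z_n$ should converge to a random point of $\bd\Gamma$, and every bounded harmonic function should be an integral against the limit distributions. The second is that the \emph{Dirichlet problem at infinity} be solvable: every continuous function on $\bd\Gamma$ should have a continuous extension to $\wh\Gamma$ which is harmonic on $\Gamma$. For a non-elementary hyperbolic group, the Gromov boundary does both, for all admissible walks at once.

{\sc Karlsson and Woess}~\cite{KW} studied both questions when the Cayley graph of $\Ga$ is a tree $\T$. They found the Poisson boundary inside $\whCC\times\wh\T$, and solved the Dirichlet problem on the part $\whCC\times\bd\T$ of the boundary. The restriction cannot be avoided in that space, and the reason is present over every base group. If $x$ is fixed and $\eta$ runs through distinct configurations, then $(\eta,x)$ tends to infinity in $\Gamma$, but the future of the lamps near $x$ remains as uncertain as ever.

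For amenable groups the second question has a more basic form. A solvable Dirichlet problem with at least two boundary points yields a non-constant bounded harmonic function $h$ with \emph{vanishing gradient}:
\begin{equation}\label{eq:c0}
h(gs)-h(g)\to0\quad\text{as } g\to\infty,\quad\text{for every } s\in\Gamma .
\end{equation}
{\sc Gournay}~\cite[\S1]{Go1} asked whether any amenable group has a non-constant harmonic function satisfying \eqref{eq:c0}, and singled out the case of solvable groups. To our knowledge, no example was known.

We settle these questions for all lamplighter groups \eqref{eq:group}. If $\Ga$ is not virtually $\Z$, $\Z^2$ or $\Z^3$, then $\Gamma$ has a metrizable compactification which, for every admissible $\mu$, realizes the Poisson boundary and has a solvable Dirichlet problem on the whole boundary (Theorem~\ref{thm:main}). In the three excluded cases, every bounded harmonic function with vanishing gradient is constant, so that the Dirichlet problem fails in every non-trivial compactification (Theorem~\ref{thm:small}). Thus the metabelian group $\Zr\wr\Z^4$ answers Gournay's question. Over $\Z^d$, the Poisson boundary becomes non-trivial at $d=3$, while the Dirichlet problem becomes solvable at $d=4$.

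The idea is the following. If the walk starts at $(\eta,x)$ with $\eta$ large and $x$ near $o$, its limit configuration consists of the trace of one trajectory together with the remains of $\eta$. From dimension four on, the trajectory is unlikely to touch the far end of $\eta$, and the remains can be recognized. We construct a function of the limit configuration which equals $1$ on most typical configurations and is small when there are remains. It passes between these regimes so gradually that it is almost deterministic from every distant starting point. Multiplication by this function repairs the defect described above. In dimension three, a trajectory can absorb a distant loop, and no such function exists.

Before turning to the proofs, we recall earlier work and the sources of our methods. The Poisson boundary of lamplighter walks was first studied by {\sc Kaimanovich and Vershik}~\cite{KV}. It was identified over trees in \cite{KW}, over $\Z^d$ with $d\ge5$ by {\sc Erschler}~\cite{Er}, and over general base groups by {\sc Lyons and Peres}~\cite{LP} and {\sc Frisch and Silva}~\cite{FS}. We use this identification. Erschler's proof also reads the trajectory from the geometry of the lit lamps. The known solutions of the Dirichlet problem for symmetric walks on groups rely on non-amenability and some form of negative curvature; see {\sc Woess}~\cite[Chapter IV]{Wo} and {\sc Karlsson}~\cite{Ka}. Harmonic functions with vanishing gradient were excluded for groups with infinitely many finite conjugacy classes, and for $\Zr\wr\Z$, by {\sc Gournay and Jolissaint}~\cite[\S2.6]{GJ}. On $\Zr\wr\Z^d$, the gradient of a non-constant harmonic function is never $p$-summable with $p<\infty$ \cite{Go2}.

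Our boundary functions are analogues of the functions of vanishing mean oscillation of {\sc Sarason}~\cite{Sa}. Building cut-offs of small mean oscillation from nested sets goes back to {\sc Garnett and Jones}~\cite{GaJo}, and multiplying a bounded function into that class to {\sc Wolff}~\cite{Wf}. The logarithmic gain in dimension four and the second moment estimates in dimension three are of the kind found in {\sc Lawler}~\cite{La}. Re-rooting and inserting loops is familiar from {\sc Lawler and Werner}~\cite{LW}.

\section{Convergence to the limit configuration}\label{convergence}

Replacing $\mu$ by $(\mu+\delta_{\id})/2$ only delays the walk, so we include $\mu(\id)\ge1/2$ in the definition of admissibility. We need estimates that are uniform in $\mu$. Fix a word metric on $\Gamma$, and let $\M_k$ be the set of admissible measures which are supported in the ball of radius $k$ and whose non-zero weights are at least $1/k$. These sets are compact, and they increase to the set of all admissible measures.

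For the time being, $\M$ is a fixed non-empty $\M_k$, and $\mu\in\M$. The letters $c,C$ denote positive constants that are uniform over $\M$ and may change from line to line. Choose a word metric $\di$ on $\Ga$ such that $x$ and $\supp(\eta)$ lie in the unit ball whenever some measure in $\M$ charges $(\eta,x)$. We write $|x|=\di(o,x)$, denote closed balls by $B(x,s)$, and put $V(s)=|B(o,s)|$.

The \emph{base walk} $(X_n)$ has symmetric transition probabilities $p_n(x,y)$ and Green kernel $G(x,y)$. If $\Ga$ is virtually nilpotent, then $V(s)\asymp s^d$ for an integer $d$, and $d\le3$ exactly when $\Ga$ is virtually $\Z^d$ with $d\le 3$. Otherwise we put $d=\infty$. For $d<\infty$ we have the estimates of {\sc Hebisch and Saloff-Coste}~\cite[Thm.~5.1]{HS}, whose constants are uniform over $\M$ (see also \cite{De}):
\begin{equation}\label{eq:gauss}
\begin{aligned}
p_n(x,y)&\le Cn^{-d/2}e^{-c\di(x,y)^2/n} &&\text{for } n\ge1,\\
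p_n(x,y)&\ge c\,n^{-d/2} &&\text{for } n\ge\max\{C,\di(x,y)^2\}.
\end{aligned}
\end{equation}
In particular $\Ex\di(X_0,X_n)\le C\sqrt n$, and for $3\le d<\infty$,
\begin{equation}\label{eq:green}
G(x,y)\asymp\bigl(1+\di(x,y)\bigr)^{2-d}.
\end{equation}
On every finitely generated group one has
\begin{equation}\label{eq:nash}
p_n(x,y)\le 3/V(cn^{1/3}).
\end{equation}
We recall the standard argument, compare with \cite{CS}. Let $P$ be the transition operator, which is positive semidefinite, and let $f_s$ be the average of $f$ over balls of radius $s\ge1$. Then $\|f-f_s\|_2^2\le Cs^2\langle f-P^2f,f\rangle$ and $\|f_s\|_2^2\le\|f\|_1^2/V(s)$. Taking $f=p_n(o,\cdot)$, we see that $a_n=\|p_n(o,\cdot)\|_2^2$ satisfies $a_n\le2/V(s)+Cs^2(a_n-a_{n+1})$. Hence $a_n\le2/V(s)+e^{-cn/s^2}$. Since $p_n(x,y)\le a_{\lfloor n/2\rfloor}$ and $V(s)\le e^{Cs}$, this gives \eqref{eq:nash}.

In the rest of this section, $3\le d\le\infty$.

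\begin{lem}\label{lem:hit}
Let $x,z\in\Ga$ and $s\ge1$, and start the base walk at $x$.

{\rm (a)} The expected number of visits to $B(z,s)$ is at most $Cs^2$ if $d<\infty$, and at most $Cs^3$ if $d=\infty$.

{\rm (b)} If $d<\infty$, the probability of visiting $B(z,s)$ is at most $C\bigl(s/\di(x,z)\bigr)^{d-2}$. If $d=\infty$ and $\di(x,z)\ge s^4$, it is at most $C_q\di(x,z)^{-q}$ for every $q>0$.
\end{lem}

\begin{proof}
Let $d<\infty$. For (a), stop at the first entrance into the ball and sum \eqref{eq:green}. For (b), the probability in question is at most $G(x,z)/\min_{y\in B(z,s)}G(y,z)$.

Let $d=\infty$. By a theorem of {\sc Breuillard, Green and Tao}~\cite[Cor.~11.2]{BGT}, a finitely generated group with $\liminf_{s\to\infty} V(2s)/V(s)<\infty$ is virtually nilpotent. Hence $V(s)/V(s')\le C_q(s/s')^q$ for $1\le s\le s'$ and every $q$. With \eqref{eq:nash} we get
$$
\Prob_x[X_n\in B(z,s)]\le C_q\,(s^3/n)^q\quad\text{for every } q .
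$$
Summing the minimum of this bound and $1$ gives (a). For (b), sum over $n\ge\di(x,z)-s$, and use $s^3\le\di(x,z)^{3/4}$.
\end{proof}

It will be useful to start the walk at $(\eta,x)$ with an arbitrary $\eta\in\whCC$. By transience, $Y_n$ converges almost surely to a configuration $Y_\infty$. Let $\nu^\mu_{\eta,x}$ be its law, and put $\nu^\mu=\nu^\mu_{\id}$. We call
$$
\RR=\bigcup_{n\ge0}B(X_n,1)
$$
the \emph{trace}. Outside the trace, $Y_\infty$ agrees with $\eta$.

A \emph{cylinder} is a subset of $\whCC$ that depends on finitely many lamps. The probability of visiting a given finite set after time $n$ tends to $0$ with $n$, uniformly over $\M$. Together with Lemma~\ref{lem:hit}(b), this shows that for every cylinder $U$,
\begin{align}
&(\mu,\eta)\mapsto\nu^\mu_{\eta,x}(U)\ \text{ is continuous on }\M\times\whCC\text{ for each }x,\label{eq:cont}\\
&\nu^\mu_{\eta,x}(U)-\one_U(\eta)\to0\ \text{ as }x\to\infty,\text{ uniformly in }\mu\in\M\text{ and }\eta.\label{eq:far}
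\end{align}

The measures $\nu^\mu_g=g\nu^\mu$, $g\in\Gamma$, are equivalent to each other. In particular, they are not point masses. For $f\in L^\infty(\nu^\mu)$, the function $h_f(g)=\int f\,d\nu^\mu_g$ is harmonic, and $h_f(Z_n)\to f(Y_\infty)$ almost surely.

\begin{thm}[{[Lyons and Peres].}]\label{thm:LP}
If $\mu$ is admissible and the base walk is transient, then $(\whCC,\nu^\mu)$ is the Poisson boundary: every bounded harmonic function is of the form $h_f$ with $f\in L^\infty(\nu^\mu)$.
\end{thm}

This is a special case of \cite[Thm.~1.1]{LP}, see also \cite{FS}. The next lemma says that the walk leaves lit lamps behind, whatever the initial configuration.

\begin{lem}\label{lem:lit}
For all $\eta\in\whCC$, $x\in\Ga$ and $s\ge1$, the $\nu^\mu_{\eta,x}$-probability that no lamp in $B(x,s)$ is lit is at most $Ce^{-cs}$.
\end{lem}

\begin{proof}
Let $a\in\CC$ have the value $1$ at $o$ and $0$ elsewhere. There are $M$ and $\beta>0$, uniform over $\M$, such that the convolution power $\mu^{*M}$ gives mass at least $\beta$ to each of $\id$ and $a$. So we can generate the walk $(Z_{Mn})$ as follows. Each step is \emph{marked} with probability $2\beta$, independently. At a marked step the lamplighter stays where he is and adds an independent fair bit to the lamp there. The other steps follow a suitable remaining distribution.

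For $0\le i<\lfloor s/M\rfloor$, consider the first time at which $X_{Mn}$ has distance at least $iM$ from $x$. The positions at these times are distinct points of $B(x,s)$, and the steps following them are marked independently. Condition on everything except the bits used at those of these steps which are marked. The final states of the corresponding lamps are then independent, and each is $0$ with probability at most $1/2$. The probability in question is therefore at most $(1-\beta)^{\lfloor s/M\rfloor}$.
\end{proof}

\section{The trace of a trajectory}\label{trace}

In this section and the next, $4\le d\le\infty$. Fix an integer $L\ge1$. The letter $R$ denotes a large power of $2$, and sums over $R$ run over such powers. We attach to $R$ the scales
$$
\begin{aligned}
\rho_j&=R\exp\bigl(-(\log R)^{3^{-j-1}}\bigr),&\quad \kappa_j&=R\,(\log R)^{-j-1},&\quad&\text{if } d<\infty,\\
\rho_j&=R^{\,5^{j-2L-3}},& \kappa_j&=R^{\,5^{-j-1}},&&\text{if } d=\infty.
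\end{aligned}
$$
Writing $\ll$ when the ratio tends to $0$ as $R\to\infty$, we have in both cases
\begin{equation}\label{eq:scales}
(\log R)^2\ll\rho_0\ll\dots\ll\rho_{L+1}\ll\kappa_L\ll\dots\ll\kappa_0\ll\kappa_{-1}=R.
\end{equation}
For $S\subset\Ga$ and $0\le j\le L$, define
\begin{equation}\label{eq:sigma}
\begin{gathered}
\sigma_j(S)=\sup_{\mu\in\M,\ x\in\Ga}\Prob^\mu_x\bigl[\di(X_n,S^x)\le2\rho_j\ \text{for some } n\bigr],\\
\text{where}\quad S^x=\{z\in S:|z|\le3R,\ \di(z,x)\ge\rho_{j+1}/2\}.
\end{gathered}
\end{equation}
So $\sigma_j(S)$ is small when a walk is unlikely to approach $S$ within $B(o,3R)$, except near its own starting point. This quantity is monotone and subadditive in $S$, and depends only on $S\cap B(o,3R)$. The dependence on $R$ is suppressed in the notation. The following lemma is the only place where dimension three would not do.

\begin{lem}\label{lem:thin}
For every $\ep>0$ and $0\le j\le L$,
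$$
\sum_R\ \sup_{\mu\in\M,\ w\in\Ga}\Prob^\mu_w\bigl[\sigma_j(\RR)>\ep\bigr]<\infty .
$$
\end{lem}

\begin{proof}
We call the walk in \eqref{eq:sigma} the \emph{test walk}, to distinguish it from the walk $(X_n)$ that generates $\RR$. Put $\rho=\rho_j$ and $\rho'=\rho_{j+1}$.

If $d=\infty$, then $\rho'=\rho^5$ is a fixed power of $R$. Lemma~\ref{lem:hit} gives
$$
\Ex\,\sigma_j(\RR)\le C_q\,(\rho')^{-q}\,\Ex\,|\RR\cap B(o,3R)|\le C_q\,(\rho')^{-q}R^3 .
$$
Take $q$ large and apply Markov's inequality.

Now let $d<\infty$. Write $\rho=Re^{-u}$ and $\rho'=Re^{-v}$. Then $u=v^3$, and $v$ is a positive power of $\log R$, so that $\sum_Re^{-cv}<\infty$ for every $c>0$. There is $c_0>0$ such that for all $s\ge1$,
\begin{equation}\label{eq:slow}
\Prob\bigl[\di(X_0,X_n)<s/2\ \text{ for all } n\le c_0s^2\bigr]\ge1/2 .
\end{equation}
Indeed, for small $c_0$ we have $\Prob[\di(X_0,X_n)\ge s/4]\le1/4$ for all $n\le c_0s^2$. By the Markov property, the complement of the event in \eqref{eq:slow} then has probability at most $1/3$.

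Let $\tau_0=0$ and $z_i=X_{\tau_i}$, where $\tau_{i+1}$ is the first time after $\tau_i$ at which the walk has distance at least $\rho$ from $z_i$. Let $I=\{i:|z_i|\le4R\}$. By \eqref{eq:slow}, each $i\in I$ accounts on average for at least $c\rho^2$ visits to $B(o,5R)$. So Lemma~\ref{lem:hit}(a) yields
$$
\Ex\,|I|\le C(R/\rho)^2=Ce^{2u}.
$$
Every point of $\RR$ is within distance $2\rho$ of some $z_i$. Thus, if the test walk from $x$ comes within $2\rho$ of $\RR^x$, it visits a ball
\begin{equation}\label{eq:balls}
B(z_i,4\rho)\quad\text{with}\quad i\in I\quad\text{and}\quad \di(z_i,x)\ge\rho'/3 .
\end{equation}
Each such ball is visited with probability at most $Ce^{(d-2)(v-u)}$. For $d\ge5$ we obtain $\Ex\,\sigma_j(\RR)\le Ce^{3v-u}$, and Markov's inequality finishes the proof.

It remains to treat $d=4$. Put $s_k=2^k\rho$, and let $K$ be the largest integer with $s_K\le\rho'/20$. Then $K\ge u$ for large $R$. Given $i$, let $\theta_k$ be the first time after $\tau_i$ at which the walk has distance at least $s_k$ from $z_i$. By \eqref{eq:slow}, we have $\theta_{k+1}-\theta_k\ge c_0s_k^2$ with probability at least $1/2$, given the past up to time $\theta_k$. Call $i$ \emph{good} if this happens for at least $K/4$ of the indices $k=0,\dots,K-1$, and \emph{bad} otherwise.

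By Hoeffding's inequality, $i$ is bad with probability at most $e^{-u/8}$, given the past up to time $\tau_i$. The contribution of the bad indices to $\sigma_j(\RR)$ is at most their number in $I$ times $Ce^{2(v-u)}$. This bound has expectation at most $Ce^{2v-u/8}$, which is summable over $R$.

For the good indices, fix $x$ and the law of the test walk, with Green kernel $G'$. Let $A=\{z:|z|\le5R,\ \di(z,x)\ge\rho'/4\}$, and consider the potential
$$
U(y)=\sum_{n\,:\,X_n\in A}G'(y,X_n).
$$
Let $y$ belong to a ball \eqref{eq:balls} with $i$ good. For $k<K$ and $\theta_k\le n<\theta_{k+1}$, we have $X_n\in A$ and $\di(y,X_n)\le6s_k$. So \eqref{eq:green} gives $U(y)\ge cK\ge cu$. As $U$ is non-negative and superharmonic for the test walk, that walk visits the union of these balls with probability at most $CU(x)/u$.

To bound $U(x)$, consider the event
\begin{equation}\label{eq:occupation}
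\begin{gathered}
\#\{n:X_n\in B(z,s)\cap B(o,5R)\}\le v^{3/2}s^2\\
\text{for all } z\in\Ga \text{ and all powers of two } s\in[\rho'/4,\,8R].
\end{gathered}
\end{equation}
There are at most $Cv$ values of $s$. For each of them there are at most $Ce^{4v}$ balls of radius $3s$ such that every set $B(z,s)\cap B(o,5R)$ lies in one of these balls. By Lemma~\ref{lem:hit}(a) and the Markov property, the number of visits to such a ball exceeds $\lambda s^2$ with probability at most $2e^{-c\lambda}$. Hence \eqref{eq:occupation} fails with probability at most $Cv\exp(4v-cv^{3/2})$, which is summable over $R$.

On the event \eqref{eq:occupation}, split $A$ into dyadic shells around $x$ up to radius $8R$, and the rest. By \eqref{eq:green}, each piece contributes at most $Cv^{3/2}$ to $U(x)$. So $U(x)\le Cv^{5/2}$, for every $x$ and every test walk. The good indices then contribute at most $Cv^{-1/2}$ to $\sigma_j(\RR)$, and this tends to $0$.
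\end{proof}

Given $\ep>0$ and $R_0$, let $\EE$ be the event that the following hold for all $R\ge R_0$, $0\le j\le L$ and $n\ge0$.
\begin{itemize}
\item[(E1)] $\sigma_j(\RR)\le\ep$.
\item[(E2)] If $|X_n|\ge\kappa_{j-1}/2$, then $|X_m|>2\kappa_j$ for all $m\ge n$.
\item[(E3)] If $|X_n|\le4R$, then $Y_\infty$ has a lit lamp in $B(X_n,\rho_0/4)$.
\end{itemize}

\begin{lem}\label{lem:event}
If $R_0$ is large enough, then $\Prob^\mu_{\eta,x}(\EE)\ge1-\ep$ for all $\mu\in\M$, $\eta\in\whCC$ and $x\in\Ga$.
\end{lem}

\begin{proof}
It suffices to bound the probabilities of failure at scale $R$ by a summable sequence, uniformly in $\mu,\eta,x$. For (E1) this is Lemma~\ref{lem:thin}. For (E2), apply Lemma~\ref{lem:hit}(b) at the first time when $|X_n|\ge\kappa_{j-1}/2$. This gives the bound $C(\log R)^{-2}$ if $d<\infty$, and $C/\kappa_{j-1}$ if $d=\infty$. For (E3), Lemma~\ref{lem:lit}, the Markov property at time $n$ and Lemma~\ref{lem:hit}(a) give the bound $CR^3e^{-c\rho_0}$.
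\end{proof}

\section{The Dirichlet problem at infinity}\label{Dirichlet}

We first construct nested sets of configurations. If one of them has non-negligible probability from some starting point, then the next one has probability close to $1$.

\begin{pro}\label{pro:sets}
For every $L\ge1$ and $0<\delta<1/2$ there are compact sets $K_0\subset\dots\subset K_L\subset\whCC$ with the following properties.

{\rm (i)} $\nu^\mu(K_0)>1-\delta$ for all $\mu\in\M$.

{\rm (ii)} Let $j<L$, $\eta\in\whCC$ and $x\in\Ga$. If $\nu^\mu_{\eta,x}(K_j)\ge\delta$ for some $\mu\in\M$, then $\nu^{\mu'}_{\eta,x}(K_{j+1})>1-\delta$ for all $\mu'\in\M$.

{\rm (iii)} For each $x\in\Ga$, only finitely many $\eta\in\CC$ satisfy $\nu^\mu_{\eta,x}(K_L)\ge\delta$ for some $\mu\in\M$.
\end{pro}

\begin{proof}
Put $\ep=\delta/(2L+3)$. Take $R_0$ as in Lemma~\ref{lem:event}, and so large that for $R\ge R_0$ each term in \eqref{eq:scales} is at least $100$ times the preceding one. A \emph{$j$-chain} in a set $S\subset\Ga$, at scale $R$, is a finite sequence of points of $S$ with norms at least $\kappa_j$ and consecutive distances at most $\rho_j$. A $j$-chain is also a $(j+1)$-chain. We say that $y$ \emph{$j$-escapes} in $S$ if a $j$-chain in $S$ leads from $y$ to a point of norm at least $2R$.

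Let $K_j$ be the set of all $\xi\in\whCC$ such that for every $R\ge R_0$,
\begin{itemize}
\item[(a)] each $y\in\supp(\xi)$ with $R\le|y|<2R$ $j$-escapes in $\supp(\xi)$;
\item[(b)] $\sigma_i\bigl(\supp(\xi)\bigr)\le(2j+1)\ep$ for $0\le i\le L$.
\end{itemize}
For given $R$, these conditions involve only the lamps in $B(o,3R)$. So the sets $K_j$ are compact, and they increase with $j$.

\smallskip
\emph{Step 1. On the event $\EE$, let $y\in\supp(Y_\infty)$ satisfy $\kappa_{j-1}\le|y|\le3R$ and $\di(y,X_n)\le\frac34\rho_j$ for some $n$. Then $y$ $j$-escapes in $\supp(Y_\infty)$.}

Indeed, $\kappa_{j-1}/2\le|X_n|\le4R$. Let $n'\ge n$ be the first time with $|X_{n'}|\ge3R$. By (E3), choose lit lamps $y_m\in B(X_m,\rho_0/4)$ for $n\le m\le n'$. By (E2), they have norms at least $\kappa_j$. So $y,y_n,\dots,y_{n'}$ is a $j$-chain, and $|y_{n'}|\ge2R$.

If the walk starts at $\id$, then $\supp(Y_\infty)\subset\RR$. Step 1 with $j=0$ and (E1) show that $Y_\infty\in K_0$ on $\EE$. This proves (i).

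\smallskip
\emph{Step 2. Suppose that $j\le L$ and $\nu^\mu_{\eta,x}(K_j)\ge\delta$, and put $S=\supp(\eta)$. Then for every $R\ge R_0$,}
\begin{equation}\label{eq:Sthin}
\sigma_i(S)\le(2j+2)\ep\quad\text{for } 0\le i\le L,
\end{equation}
\emph{and each $y\in S$ with $R\le|y|<2R$ is joined by a $j$-chain in $S$ to a point $z$ with}
\begin{equation}\label{eq:end}
|z|\ge2R\quad\text{or}\quad\di(z,x)<\rho_{j+1}/2 .
\end{equation}

Since $\delta>\ep$, there is an outcome in $\EE$ with $Y_\infty\in K_j$. For this outcome $S\subset\supp(Y_\infty)\cup\RR$, and \eqref{eq:Sthin} follows by subadditivity.

Let $D$ be the set of points reached from $y$ by $j$-chains in $S$. If no point of $D$ satisfies \eqref{eq:end}, then $D\subset S^x$. By \eqref{eq:Sthin}, with probability greater than $1-\delta$ the walk stays at distance more than $2\rho_j$ from $D$. In that case $Y_\infty$ agrees with $\eta$ on the $\rho_j$-neighbourhood of $D$. Then $y$ is lit in $Y_\infty$, and the $j$-chains from $y$ in $\supp(Y_\infty)$ stay in $D$. Hence $Y_\infty\notin K_j$. This contradicts $\nu^\mu_{\eta,x}(K_j)\ge\delta$.

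\smallskip
\emph{Step 3.} We prove (ii). The conclusions of Step 2 concern only $\eta$ and $x$. Run the walk from $(\eta,x)$ with law $\mu'$. We show that $Y_\infty\in K_{j+1}$ on $\EE$. Condition (b) follows from $\supp(Y_\infty)\subset S\cup\RR$, \eqref{eq:Sthin} and (E1).

For (a), let $y$ be lit in $Y_\infty$ with $R\le|y|<2R$. If $y\in\RR$, apply Step 1 with index $j+1$. Otherwise $y\in S$. Take the chain from Step 2, stopped at its first point satisfying \eqref{eq:end}, so that it lies in $B(o,3R)$.

If all its points have distance more than $\frac34\rho_{j+1}$ from the trajectory, then they are lit in $Y_\infty$. Since $X_0=x$, the chain ends at norm at least $2R$, and $y$ escapes.

If not, let $y'$ be its first point within distance $\frac34\rho_{j+1}$ of the trajectory. Either $y'=y$, or the predecessor of $y'$ is at distance more than $\frac34\rho_{j+1}$ from the trajectory and at most $\rho_j$ from $y'$. In both cases the chain up to and including $y'$ avoids $\RR$, and so it is lit in $Y_\infty$. As $\kappa_j\le|y'|\le3R$, Step 1 with index $j+1$ applies to $y'$. Thus $y$ $(j+1)$-escapes.

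\smallskip
\emph{Step 4.} We prove (iii). Let $\eta\in\CC$ satisfy $\nu^\mu_{\eta,x}(K_L)\ge\delta$. Let $y$ be a lit lamp of $\eta$ of largest norm, and suppose that $R\le|y|<2R$ with $R\ge R_0$. In Step 2 with $j=L$, the first alternative of \eqref{eq:end} is impossible. Hence $|x|\ge\kappa_L-\rho_{L+1}/2\ge\kappa_L/2$. For fixed $x$ this bounds $R$.
\end{proof}

For a bounded Borel function $f$ on $\whCC$, admissible $\mu,\mu'$ and $g\in\Gamma$, define the \emph{oscillation}
$$
\osc_g^{\mu,\mu'}(f)=\iint|f(\xi)-f(\xi')|\,d\nu^\mu_g(\xi)\,d\nu^{\mu'}_g(\xi').
$$
The oscillation of a finite or countable product of functions with values in $[0,1]$ is at most the sum of their oscillations.

\begin{lem}\label{lem:cutoff}
Let $0<\delta<1/2$. There is a set $E\subset\Gamma$, containing only finitely many pairs $(\eta,x)$ for each $x$, with the following property. For every finite $F\subset\Gamma\setminus E$ there is a function $\psi:\whCC\to[0,1]$, depending on finitely many lamps, such that for all $\mu,\mu'\in\M$,
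$$
\nu^\mu(\psi=1)\ge1-\delta,\qquad \int\psi\,d\nu^\mu_g\le\delta\ \ (g\in F),\qquad \osc^{\mu,\mu'}_g(\psi)\le3\delta\ \ (g\in\Gamma).
$$
\end{lem}

\begin{proof}
Apply Proposition~\ref{pro:sets} with $L\ge1/\delta$. Let $E$ be the set of $g\in\Gamma$ with $\nu^\mu_g(K_L)\ge\delta$ for some $\mu\in\M$. Let $K_j^{(n)}$ be the cylinder of configurations that agree on $B(o,n)$ with some element of $K_j$. These cylinders decrease to $K_j$. We choose $U_j=K_j^{(n_j)}$, with $n_0\ge\dots\ge n_L$, by downward induction.

By \eqref{eq:cont} and the compactness of $\M$, we can choose $n_L$ such that $\nu^\mu_g(U_L)<\delta$ for all $g\in F$ and $\mu\in\M$. Given $U_{j+1}$, we claim that for large $n_j$, all $g\in\Gamma$ and all $\mu,\mu'\in\M$,
\begin{equation}\label{eq:step}
\nu^\mu_g(U_j)\ge\delta\quad\Longrightarrow\quad\nu^{\mu'}_g(U_{j+1})\ge1-\delta .
\end{equation}
Otherwise, for infinitely many $n$ there are $g_n=(\eta_n,x_n)$ and $\mu_n,\mu_n'\in\M$ with
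$$
\nu^{\mu_n}_{g_n}\bigl(K_j^{(n)}\bigr)\ge\delta\quad\text{and}\quad\nu^{\mu_n'}_{g_n}(U_{j+1})<1-\delta .
$$
For large $n$ we have $K_j^{(n)}\subset U_{j+1}$, so \eqref{eq:far} forces $(x_n)$ to be bounded. Along a subsequence, $x_n=x$, $\eta_n\to\eta\in\whCC$, $\mu_n\to\mu$ and $\mu'_n\to\mu'$. By \eqref{eq:cont}, $\nu^\mu_{\eta,x}(K_j^{(m)})\ge\delta$ for every $m$, and hence $\nu^\mu_{\eta,x}(K_j)\ge\delta$. Also $\nu^{\mu'}_{\eta,x}(K_{j+1})\le\nu^{\mu'}_{\eta,x}(U_{j+1})\le1-\delta$. This contradicts Proposition~\ref{pro:sets}(ii).

Now put $\psi=\frac1{L+1}\sum_{j=0}^L\one_{U_j}$. Since $\one_{K_0}\le\psi\le\one_{U_L}$, the first two assertions hold. Given $g$, let $j$ be the first index such that $\nu^\mu_g(U_j)\ge\delta$ for some $\mu\in\M$, with $j=L+1$ if there is none. For $i<j$, all the measures $\nu^\mu_g$ give $U_i$ mass less than $\delta$. For $i>j$, they all give it mass at least $1-\delta$, by \eqref{eq:step}. So $\osc_g^{\mu,\mu'}(\one_{U_i})\le2\delta$ for $i\ne j$, and $\osc_g^{\mu,\mu'}(\psi)\le2\delta+1/(L+1)\le3\delta$.
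\end{proof}

The statement of this lemma does not involve the metric on $\Ga$, and we now let $\M$ vary.

\begin{pro}\label{pro:Phi}
There are Borel functions $\Phi_m:\whCC\to[0,1]$ such that for all admissible $\mu,\mu'$,

{\rm (i)} $\nu^\mu(\Phi_m=1)\to1$ as $m\to\infty$;

{\rm (ii)} $\osc_g^{\mu,\mu'}(\one_U\Phi_m)\to0$ as $g\to\infty$, for every $m$ and every cylinder $U$.
\end{pro}

\begin{proof}
Fix $k_0\ge2$ with $\M_{k_0}\neq\emptyset$. For $k\ge k_0$, let $E_k$ be the set given by Lemma~\ref{lem:cutoff} for $\M_k$ and $\delta=2^{-k}$. Enumerate $\Ga=\{x_1,x_2,\dots\}$. Choose finite sets $A_k$ increasing to $\Ga$ such that $\supp(\eta)\subset A_k$ whenever $(\eta,x_i)\in E_k$ with $i\le k$. The set
$$
F_k=\{(\eta,x_i):i\le k,\ \supp(\eta)\subset A_{k+1},\ \supp(\eta)\not\subset A_k\}
$$
is finite and disjoint from $E_k$. Let $\psi_k$ be the corresponding function, and put
$$
\Phi_m=\prod_{k\ge m}\psi_k\qquad(m\ge k_0).
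$$
If $\mu\in\M_m$, then $\nu^\mu(\Phi_m=1)\ge1-2^{1-m}$, which gives (i).

For (ii), it suffices to consider two ways in which $g=(\eta,x)$ can tend to infinity. Suppose first that $x\to\infty$. We have
$$
\osc_g^{\mu,\mu'}(\one_U\Phi_m)\le\osc_g^{\mu,\mu'}(\one_U)+\sum_{k\ge m}\osc_g^{\mu,\mu'}(\psi_k).
$$
Each term tends to $0$ by \eqref{eq:far}, uniformly in $\eta$. The $k$-th term is at most $3\cdot2^{-k}$ as soon as $\mu,\mu'\in\M_k$. Hence the sum tends to $0$.

Suppose next that $x$ is fixed and $\eta\to\infty$. Then eventually $g\in F_k$, with $k=k(g)\to\infty$. Therefore, for every admissible $\mu$,
\begin{equation}\label{eq:kill}
\int\Phi_m\,d\nu^\mu_{g}\le\int\psi_k\,d\nu^\mu_g\le2^{-k}\to0 .
\end{equation}
So the oscillation tends to $0$ in this case too.
\end{proof}

\begin{thm}\label{thm:main}
Let $\Ga$ be an infinite, finitely generated group which is not virtually $\Z$, $\Z^2$ or $\Z^3$. Then $\Gamma=\Zr\wr\Ga$ has a metrizable compactification $\wh\Gamma=\Gamma\cup\bd\Gamma$, to which left multiplication extends by homeomorphisms, such that the following hold for every admissible $\mu$.

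{\rm (a)} The random walk converges almost surely to a point $Z_\infty\in\bd\Gamma$.

{\rm (b)} With the law of $Z_\infty$, the space $\bd\Gamma$ is the Poisson boundary. This law has full support and is not a point mass.

{\rm (c)} Every continuous function on $\bd\Gamma$ has a continuous extension to $\wh\Gamma$ which is $\mu$-harmonic on $\Gamma$.
\end{thm}

\begin{proof}
For admissible $\mu$, let $\BB_\mu$ be the set of all $b\in\ell^\infty(\Gamma)$ for which there is $f\in L^\infty(\nu^\mu)$ with
\begin{equation}\label{eq:Bmu}
\int|f-b(g)|\,d\nu^\mu_g\to0\quad\text{as } g\to\infty .
\end{equation}
In this situation $h_f-b\in c_0(\Gamma)$, and so
\begin{equation}\label{eq:limit}
b(Z_n)\to f(Y_\infty)\quad\text{almost surely.}
\end{equation}
Thus $f$ is determined by $b$, and $\|f\|_\infty\le\|b\|_\infty$. It follows that $\BB_\mu$ is uniformly closed. It is clear from \eqref{eq:Bmu} that $\BB_\mu$ is an algebra, contains $c_0(\Gamma)$ and the constants, and is invariant under left translations.

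Fix an admissible $\mu_0$. For each cylinder $U$ and each $m\ge k_0$, put
$$
b_{U,m}(g)=\int\one_U\Phi_m\,d\nu^{\mu_0}_g .
$$
For $b=b_{U,m}$ and $f=\one_U\Phi_m$, the integral in \eqref{eq:Bmu} is at most $\osc_g^{\mu,\mu_0}(f)$. So $b_{U,m}\in\BB_\mu$ for every admissible $\mu$, by Proposition~\ref{pro:Phi}(ii).

Let $\BB$ be the closed real algebra generated by $c_0(\Gamma)$, the constants and the left translates of the countably many $b_{U,m}$. It is separable and invariant. Its spectrum $\wh\Gamma$ is therefore a metrizable compactification to which left multiplication extends. The continuous functions on $\wh\Gamma$ are the elements of $\BB$, and those vanishing on $\bd\Gamma$ form $c_0(\Gamma)$. Now fix $\mu$, and recall that $\BB\subset\BB_\mu$.

For (c), extend the given function to some $b\in\BB$, and take $f$ as in \eqref{eq:Bmu}. The harmonic function $h_f$ differs from $b$ by an element of $c_0(\Gamma)$. So it is continuous on $\wh\Gamma$ and has the required boundary values.

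Applying \eqref{eq:limit} to a countable dense subset of $\BB$ gives (a), and shows that $Z_\infty$ is a function of $Y_\infty$. Conversely, $(\one_U\Phi_m)(Y_\infty)=b_{U,m}(Z_\infty)$ almost surely. By Proposition~\ref{pro:Phi}(i), the left side tends to $\one_U(Y_\infty)$ in probability as $m\to\infty$. Hence $Z_\infty$ and $Y_\infty$ generate the same $\sigma$-field up to null sets. By Theorem~\ref{thm:LP}, $\bd\Gamma$ is the Poisson boundary, and the law of $Z_\infty$ is not a point mass. Finally, if $b(Z_\infty)=0$ almost surely for some $b\in\BB$, then $f=0$ by \eqref{eq:limit}, and so $b\in c_0(\Gamma)$. Thus the law has full support.
\end{proof}

\begin{lem}\label{lem:gradient}
If the Dirichlet problem is solvable in a compactification of $\Gamma$ with at least two boundary points, then there is a non-constant bounded harmonic function with vanishing gradient.
\end{lem}

\begin{proof}
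Let $\varphi$ be continuous and non-constant on the boundary. Let $h$ and $\tilde h$ be the harmonic extensions of $\varphi$ and $\varphi^2$. Then $h$ is bounded and non-constant, and $w=\tilde h-h^2\in c_0(\Gamma)$. By harmonicity,
$$
\sum_s\mu(s)\bigl(h(gs)-h(g)\bigr)^2=w(g)-\sum_s\mu(s)w(gs)\to0\quad\text{as } g\to\infty .
$$
This gives \eqref{eq:c0} for $s\in\supp(\mu)$, and hence for all $s$.
\end{proof}

\section{Base groups of small growth}\label{small}

We now show that the hypothesis of Theorem~\ref{thm:main} is necessary. Fix an admissible $\mu$, and suppose first that $d=3$. For two independent base walks $(X_n)$ and $(X'_n)$ starting at $x$ and $x'$, let $J_N$ be the number of pairs $0\le i,j\le N$ with $X_i=X'_j$.

\begin{lem}\label{lem:inter}
Let $d=3$.

{\rm (a)} $\Ex J_N^2\le CN$ for all $N\ge1$ and all $x,x'$.

{\rm (b)} For every $\ep>0$ there is $\theta>0$ such that $\Prob[J_N<\theta\sqrt N\,]\le\ep$ whenever $N$ is large and $\di(x,x')\le\theta\sqrt N$.
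\end{lem}

\begin{proof}
Put $G_N=\sum_{i\le N}p_i$. The expected product of the numbers of visits of $(X_n)_{n\le N}$ to $z$ and to $z'$ is at most $\bigl(G_N(x,z)+G_N(x,z')\bigr)G_N(z,z')$. By the Cauchy--Schwarz inequality and \eqref{eq:gauss},
$$
\Ex J_N^2\le4\Bigl(\sum_zG_N(o,z)^2\Bigr)^2=4\Bigl(\sum_{i,j\le N}p_{i+j}(o,o)\Bigr)^2\le CN .
$$
If $s$ is large and $\di(x,x')\le\sqrt s$, then $\Ex J_s=\sum_{i,j\le s}p_{i+j}(x,x')\ge c\sqrt s$. The Paley--Zygmund inequality gives $c_1>0$ with $\Prob[J_s\ge c_1\sqrt s\,]\ge c_1$.

Choose $k$ with $(1-c_1)^k\le\ep/2$. For a large $M$, put $t_i=\lfloor M^{i-k}N\rfloor$ and $s_i=t_i-t_{i-1}$, and assume that $\di(x,x')\le\sqrt{t_0}$. At time $t_{i-1}$, the two walks have distance more than $\sqrt{s_i}$ with probability at most $C/\sqrt M$. When their distance is at most $\sqrt{s_i}$, they have at least $c_1\sqrt{s_i}$ intersections during $[t_{i-1},t_i]$ with conditional probability at least $c_1$. Hence
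$$
\Prob[J_N<c_1\sqrt{s_1}\,]\le(1-c_1)^k+Ck/\sqrt M .
$$
Choose $M$ so that the last term is at most $\ep/2$, and then $\theta$ small enough.
\end{proof}

\begin{pro}\label{pro:loops}
Let $d=3$. If $v$ is a bounded harmonic function and $v(\eta,o)\to0$ as $\eta\to\infty$ in $\CC$, then $v(\id)=0$.
\end{pro}

\begin{proof}
We may assume that $|v|\le1$. By Theorem~\ref{thm:LP}, there is a Borel function $f$ with $|f|\le1$ such that $v(\eta,o)=\Ex f(\eta+Y_\infty)$, where the walk starts at $\id$. Fix $\ep>0$, take $\theta$ from Lemma~\ref{lem:inter}(b), and let $N$ be large.

A \emph{loop} is a sequence $\ell=(y;g_1,\dots,g_t)$ with $y\in\Ga$, $2N<t\le3N$, $g_i\in\Gamma$ and $g_1\cdots g_t\in\CC$. Its weight is $m(\ell)=\prod_i\mu(g_i)$. A lamplighter who starts at $(0,y)$ and performs these steps passes through positions $y_0=y,y_1,\dots,y_t=y$, and ends with a configuration $\eta(\ell)$. The \emph{rotation} $\ell\mapsto(y_1;g_2,\dots,g_t,g_1)$ is a bijection of the set of loops. It preserves $m$, and it preserves $\eta(\ell)$ because $\CC$ is abelian.

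The loops with $|y|\le\theta\sqrt N$ have total weight
$$
M_N=V(\theta\sqrt N)\sum_{2N<t\le3N}p_t(o,o)\ge c_\theta N .
$$
Let $\boldsymbol\ell$ be a random one of them, with law $m/M_N$, independent of the walk. Put $\boldsymbol\eta=\eta(\boldsymbol\ell)$.

By rotation, the loops through a given point have total weight at most $3N\sum_tp_t(o,o)\le C\sqrt N$. So $\boldsymbol\eta$ vanishes on any given finite set with probability tending to $1$. On the other hand,
$$
\Prob[\boldsymbol\eta=0]=\sum_t\mu^{*t}(\id)\Big/\sum_tp_t(o,o)\to0,
$$
by \eqref{eq:nash} applied to the group $\Gamma$, which has exponential growth. Thus $\boldsymbol\eta\to\infty$ in probability, and
\begin{equation}\label{eq:tozero}
\Ex f(\boldsymbol\eta+Y_\infty)=\Ex\,v(\boldsymbol\eta,o)\to0\quad\text{as } N\to\infty .
\end{equation}

For a loop $\ell$, let $J(\ell)$ be the number of pairs $0\le i\le N$, $0\le j<t$ with $X_i=y_j$. Given $y$ and $t$, the first $N$ steps of $\boldsymbol\ell$ in $\Ga$ have density $p_{t-N}(y_N,y)/p_t(y,y)\le C_0$ with respect to a base walk from $y$. Here $C_0$ does not depend on $\ep$, $\theta$ or $N$. Lemma~\ref{lem:inter}(b) gives
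\begin{equation}\label{eq:attached}
\Prob[J(\boldsymbol\ell)<\theta\sqrt N\,]\le C_0\,\ep .
\end{equation}

Let $\varphi\ge0$ be a Borel function on $\whCC$. Summing over \emph{all} loops and rotating, we have
$$
\begin{aligned}
\sum_\ell m(\ell)\,\Ex\bigl[J(\ell)\,\varphi(\eta(\ell)+Y_\infty)\bigr]
&=\sum_{i\le N}\sum_\ell t\,m(\ell)\,\Ex\bigl[\one_{X_i=y}\,\varphi(\eta(\ell)+Y_\infty)\bigr]\\
&=\sum_{i\le N}\ \sum_{2N<t\le3N}t\,\Ex\bigl[\one_{X_i=X_{i+t}}\,\varphi(Y_\infty)\bigr].
\end{aligned}
$$
For the second equality, insert the steps $g_1,\dots,g_t$ into the trajectory after time $i$. This multiplies its weight by $m(\ell)$ and adds $\eta(\ell)$ to its limit configuration. Every trajectory with $X_i=X_{i+t}$ arises in exactly one way.

The last sum is at most $3N\,\Ex[J'\varphi(Y_\infty)]$, where $J'$ counts the pairs $i\le N\le j\le4N$ with $X_i=X_j$. By symmetry, the past and the future seen from $X_N$ are independent base walks. So $\Ex J'^2\le CN$ by Lemma~\ref{lem:inter}(a). Dividing by $\theta\sqrt N\,M_N$ and using the Cauchy--Schwarz inequality, we obtain
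\begin{equation}\label{eq:ac}
\Ex\bigl[\varphi(\boldsymbol\eta+Y_\infty)\,;\,J(\boldsymbol\ell)\ge\theta\sqrt N\,\bigr]\le C_\theta\,\|\varphi\|_{L^2(\nu^\mu)},
\end{equation}
with $C_\theta\ge1$ independent of $N$.

Choose $f_0$ depending on finitely many lamps, with $|f_0|\le1$ and $\|f-f_0\|_{L^2(\nu^\mu)}\le\ep/C_\theta$. By \eqref{eq:attached} and \eqref{eq:ac},
$$
\bigl|\Ex f(\boldsymbol\eta+Y_\infty)-\Ex f_0(\boldsymbol\eta+Y_\infty)\bigr|\le(1+2C_0)\,\ep .
$$
As $N\to\infty$, the second expectation tends to $\Ex f_0(Y_\infty)$, which is within $\ep$ of $v(\id)$. With \eqref{eq:tozero} we get $|v(\id)|\le(2+2C_0)\ep$, and $\ep$ was arbitrary.
\end{proof}

\begin{thm}\label{thm:small}
Let $\Ga$ be virtually $\Z$, $\Z^2$ or $\Z^3$, and let $\mu$ be an admissible measure on $\Gamma=\Zr\wr\Ga$. Then every bounded harmonic function with vanishing gradient is constant. The Dirichlet problem is not solvable in any compactification of $\Gamma$ with more than one boundary point.
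\end{thm}

\begin{proof}
For $d\le2$ the base walk is recurrent, so $(Z_n)$ returns to the abelian subgroup $\CC$ almost surely. By the Choquet--Deny theorem for the first return walk, all bounded harmonic functions are constant; compare with \cite[\S6]{KV}.

Let $d=3$, and let $h$ be bounded and harmonic with vanishing gradient. For $a\in\CC$ and $g\in\Gamma$, the function $v(z)=h(agz)-h(gz)$ is bounded and harmonic. The element $b=g^{-1}ag$ commutes with every $\eta\in\CC$. Hence
$$
v(\eta)=h(g\eta\,b)-h(g\eta)\to0\quad\text{as }\eta\to\infty .
$$
Proposition~\ref{pro:loops} yields $h(ag)=h(g)$. So $h$ comes from a bounded harmonic function on $\Ga$. That function is constant, because $\Ga$ has subexponential growth \cite{KV}. The last assertion follows from Lemma~\ref{lem:gradient}.
\end{proof}

Theorems~\ref{thm:main} and \ref{thm:small}, together with Lemma~\ref{lem:gradient}, give the following.

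\begin{cor}\label{cor:Zd}
For every admissible $\mu$, the metabelian group $\Zr\wr\Z^d$, $d\ge1$, has a non-constant bounded harmonic function with vanishing gradient if and only if $d\ge4$.
\end{cor}

\section{Final remarks}\label{remarks}

When $\Ga$ is amenable, the boundary in Theorem~\ref{thm:main} must carry a $\Gamma$-invariant probability measure. In fact it always has a fixed point. By \eqref{eq:kill}, all translates of the functions $b_{U,m}$ tend to $0$ along every sequence $(\eta_n,x)$ with $x$ fixed and $\eta_n\to\infty$. These sequences, which obstruct the Dirichlet problem in $\whCC\times\wh\T$, therefore all converge in $\wh\Gamma$ to one point, and $\Gamma$ fixes it.

\medskip

It is stressed in \cite{KW} that identifying the Poisson boundary and solving the Dirichlet problem are different tasks. The group $\Zr\wr\Z^3$ shows that the difference persists when one is free to choose the compactification. Its Poisson boundary is non-trivial and has the same description as for $\Zr\wr\Z^4$, but no non-trivial compactification has a solvable Dirichlet problem.

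\medskip

The compactification of Theorem~\ref{thm:main} serves all admissible measures, but it depends on the choices made in Section~\ref{Dirichlet}, and we do not claim that it is canonical. Our proofs use both the symmetry and the finite support of $\mu$. We leave open what happens under a first moment condition, and whether a finitely presented amenable group can have a solvable Dirichlet problem at infinity with more than one boundary point.

\end{document}
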